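\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\def\a{\mathfrak{a}} \def\b{\mathfrak{b}} \def\g{\mathfrak{g}}
\def\h{\mathfrak{h}} \def\k{\mathfrak{k}} \def\l{\mathfrak{l}}
\def\m{\mathfrak{m}} \def\n{\mathfrak{n}} \def\p{\mathfrak{p}}
\def\q{\mathfrak{q}} \def\s{\mathfrak{s}} \def\u{\mathfrak{u}}
\def\z{\mathfrak{z}} \def\F{\mathfrak{F}}
\def\sl{\mathfrak{sl}} \def\so{\mathfrak{so}} \def\sp{\mathfrak{sp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Lie bialgebra structures on simple finitary Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
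\maketitle

\begin{abstract}
Let $\g$ be an infinite-dimensional simple complex Lie algebra of finite rank operators. We show that every Lie bialgebra structure on $\g$ comes from a skew operator on $\g$ which solves the modified classical Yang--Baxter equation with some constant $c^2$, and we classify up to isomorphism the non-triangular structures, that is, those with $c\neq0$. They exist only when $\g$ is $\sl_\infty$, $\so_\infty$, or $\sp_\infty$. Each is given by the constant $c$, a Belavin--Drinfeld triple of finite type on one of five infinite Dynkin diagrams, and a Cartan part. In contrast with the finite-dimensional theory, a triple need not admit a Cartan part. We determine exactly which triples do.
\end{abstract}

\section{Introduction}

This paper is concerned with Lie bialgebra structures on the infinite-dimensional simple finitary Lie algebras, whose basic examples are $\sl_\infty$, $\so_\infty$, and $\sp_\infty$. Such structures are the classical limits of quantum deformations of enveloping algebras \cite{Dr}. On finite-dimensional simple Lie algebras the non-triangular ones were classified by Belavin and Drinfeld \cite{BD}; other approaches are given in \cite{De} and \cite{EL}. Classification results have since been obtained for the Witt and Virasoro algebras \cite{NT}, for current algebras \cite{MSZ}, \cite{AMSZ}, and for twists of the standard structure on a loop algebra \cite{AM}. For finitary Lie algebras the quantizations of the standard structures have been studied, for instance in \cite{LS} and \cite{Le}, but to our knowledge the classification problem has remained open. We solve it in the non-triangular case.

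The answer cannot be read off from the finite-dimensional one. A cobracket on $\g$ need not be a coboundary, and it is not assumed to preserve any finite-dimensional subalgebra. The finite-dimensional proofs use either generalized eigenspaces of the $r$-matrix or induction on dimension, and neither is available at the outset. Moreover, the Borel subalgebras of $\g$ fall into many conjugacy classes, and some of them contain no nonzero semisimple element \cite{DiP}.

We now outline the results. Let $\g$ be any infinite-dimensional simple finitary Lie algebra, of arbitrary dimension. In Section~\ref{cobrackets} we show that a cobracket $\delta\colon\g\to\Lambda^2\g$ has the form $\delta(x)=[\ad x,R]$ for a unique skew operator $R$ on $\g$, usually of infinite rank. This operator solves the modified classical Yang--Baxter equation with a constant $c^2$. We call $\delta$ non-triangular if $c\neq0$.

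The main step is to prove that a non-triangular structure determines a triangular decomposition of $\g$, with Dynkin diagram $A_\infty$, $A_\infty^\infty$, $B_\infty$, $C_\infty$, or $D_\infty$. We first show that the images of $c\pm R$ stabilize flags with finite-dimensional steps (Section~\ref{flags}). For this we use the technique, due to Dan-Cohen and Penkov \cite[Section 3]{DaP}, of placing a subalgebra in the stabilizer of perpendicular chains in the natural and conatural modules. We then refine the two flags to full flags and prove that these are opposite (Section~\ref{borel}). The refinement is an infinite version of the descent to Levi factors in \cite{De} and \cite{EL}.

The classification is Theorem~\ref{main}. Up to diagram isomorphisms and one further involution, the non-triangular structures correspond to the following data: a Dynkin diagram from the above list, a constant $c\neq0$, a Belavin--Drinfeld triple $\tau\colon\Gamma_1\to\Gamma_2$ for which the components of $\Gamma_1$ and the $\tau$-strings are finite, and an operator on the Cartan subalgebra, the Cartan part, subject to linear conditions.

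Two features have no finite-dimensional counterpart. First, a simple finitary Lie algebra of uncountable dimension has no non-triangular structure at all. Second, the linear equations for the Cartan part may have no solution. In Section~\ref{cartan} we prove that this happens exactly when the diagram is $A_\infty^\infty$ and all but finitely many $\tau$-strings have the same barycenter.

We do not classify the structures with $c=0$. That problem contains the description of all finite-dimensional quasi-Frobenius subalgebras of $\g$, and it is also left aside in \cite{BD}.

\section{Preliminaries on finitary Lie algebras and flags}\label{prelim}

We work over $\C$, with no restriction on dimensions. Let $V$ and $W$ be infinite-dimensional vector spaces with a nondegenerate pairing $\langle\cdot,\cdot\rangle\colon V\times W\to\C$. The tensor $v\otimes w$ acts on $V$ by $u\mapsto\langle u,w\rangle v$, and $\sl(V,W)$ is the Lie algebra of traceless elements of $V\otimes W$. If $W=V$ and $\langle w,v\rangle=\varepsilon\langle v,w\rangle$, then the elements $v\otimes w-\varepsilon\, w\otimes v$ span $\so(V)$ for $\varepsilon=1$ and $\sp(V)$ for $\varepsilon=-1$. By \cite{Ba}, every infinite-dimensional simple Lie algebra of finite rank operators is isomorphic to one of these. In countable dimension one obtains $\sl_\infty$, $\so_\infty$, and $\sp_\infty$. From now on $\g$ is $\sl(V,W)$, $\so(V)$, or $\sp(V)$. It acts on $W$ so that the pairing is invariant.

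For $\g=\sl(V,W)$ we put $v\wedge w:=v\otimes w$, using this symbol only when $\langle v,w\rangle=0$, and we put $(x|y):=\tr(xy)$. In the other two cases we put $v\wedge w:=v\otimes w-\varepsilon\, w\otimes v$ and $(x|y):=\frac12\tr(xy)$. In all cases
\begin{equation}\label{pairing}
(x\,|\,v\wedge w)=\langle xv,w\rangle .
\end{equation}
Adjoints and orthogonal complements in $\g$ refer to this form.

A subspace $X\subset V$ is \emph{closed} if $X=X^{\perp\perp}$. A \emph{large} subspace of $X$ is one of the form $X\cap Z^\perp$, where $Z\subset W$ is finite dimensional. Two subspaces are \emph{commensurable} if their intersection has finite codimension in both. The following facts hold for any nondegenerate pairing.
\begin{itemize}
\item The sum of a closed subspace and a finite-dimensional subspace is closed.
\item A closed subspace of finite codimension in $X$ is large in $X$.
\item A finite rank operator on $V$ with an adjoint on $W$ belongs to $V\otimes W$, and so its kernel is large.
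\end{itemize}
Applying the last fact to $\g$, we identify $\Lambda^2\g$ with the space of skew finite rank operators on $\g$. An element $x\in\g$ acts on this space by $T\mapsto[\ad x,T]$.

Let $V'\subset V$ and $W'\subset W$ be nondegenerately paired subspaces of finite dimension at least $7$, with $V'=W'$ in the orthogonal and symplectic cases. We call $\g':=\g\cap(V'\otimes W')$ a \emph{standard subalgebra}. Standard subalgebras are simple, and $\g$ is their directed union. Put $V'':=(W')^\perp$ and $W'':=(V')^\perp$. The nontrivial isotypic components of the $\g'$-module $\g$ are $\g'$, $V''\wedge W'$, and $V'\wedge W''$. The last two coincide in the orthogonal and symplectic cases.

A \emph{discrete flag} is a chain $\F$ of pairwise commensurable closed subspaces of $V$ such that
\[
\bigcup_{X\in\F}X=V,\qquad\bigcup_{X\in\F}X^\perp=W .
\]
In the orthogonal and symplectic cases we also require $\F$ to be closed under $X\mapsto X^\perp$. A discrete flag is order isomorphic to an infinite interval of $\Z$. Its \emph{steps} are the quotients of consecutive members. In countable dimension the next lemma is contained in the description of stabilizers in \cite{DaP}.

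\begin{lemma}\label{stabilizer}
Let $\q\subset\g$ be the stabilizer of a discrete flag $\F$, and let $\u$ consist of the elements of $\q$ acting trivially on all steps. Then $\q^\perp=\u$ and $\u^\perp=\q$, and there is an orthogonal decomposition
\begin{equation}\label{levi}
\l:=\q/\u=\z\oplus\bigoplus_i\s_i,
\end{equation}
where $\z$ is central and the $\s_i$ are finite-dimensional simple ideals.

Call a subalgebra of $\l$ \emph{parabolic} if it has the form $\z\oplus\bigoplus_i\q_i$, with $\q_i$ parabolic in $\s_i$ (possibly $\q_i=\s_i$). The preimages in $\q$ of the parabolic subalgebras of $\l$ are exactly the stabilizers of the discrete flags containing $\F$.
\end{lemma}

\begin{proof}
Every $x\in\q$ kills some member of $\F$ and has image in some member. Hence $x$ acts nontrivially on finitely many steps, and $\tr(xy)$ for $x,y\in\q$ is the sum of the traces on the steps.

If $X'\subset X''$ are consecutive members, $v\in X''$, and $w\in(X')^\perp$, then $v\otimes w$ stabilizes $\F$ and acts trivially on every step other than $X''/X'$. So $\l$ consists of all finitely supported families of endomorphisms of the steps which have total trace zero (for $\sl$) or are skew (for $\so$ and $\sp$). This gives (\ref{levi}). The last statement follows because parabolic subalgebras of finite-dimensional classical Lie algebras are the stabilizers of flags, isotropic where appropriate.

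The induced form on $\l$ is nondegenerate; for $\sl$ one uses that there are infinitely many steps. Thus $\q\cap\q^\perp=\u$. Finally, $X\wedge X^\perp\subset\u$ for $X\in\F$, so (\ref{pairing}) shows that $\u^\perp\subset\q$. Hence $\u^\perp=\q$ and $\q^\perp=\u$.
\end{proof}

The finite-dimensional case of the following lemma is known; compare \cite{De} and \cite{K}.

\begin{lemma}\label{coisotropic}
Let $\l$ be as in (\ref{levi}), and let $\p\subset\l$ be a subalgebra with $\p^\perp\subset\p$. Then $[\bar\q,\bar\q]\subset\p\subset\bar\q$ for some parabolic subalgebra $\bar\q$ of $\l$.
\end{lemma}

\begin{proof}
For a finite set $J$ of indices, let $\p_J$ be the projection of $\p$ to $\s_J:=\bigoplus_{i\in J}\s_i$. Its orthogonal complement in $\s_J$ is $\k_J=\p^\perp\cap\s_J\subset\p_J$. The form on $\s_J$ is a multiple of the trace form of a faithful module. So the isotropic ideal $\k_J$ of $\p_J$ is solvable by Cartan's criterion.

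Let $\q_J$ be minimal among the parabolic subalgebras of $\s_J$ containing $\p_J$. Its nilradical $\u_J$ is its orthogonal complement, and hence lies in $\k_J$. The subalgebra $\p_J/\u_J$ lies in no proper parabolic subalgebra of the reductive Lie algebra $\q_J/\u_J$, so its solvable radical is central in $\q_J/\u_J$. In particular $\k_J/\u_J$ is central. Taking orthogonal complements gives $[\q_J,\q_J]\subset\p_J$.

Write $\q_J=\bigoplus_{i\in J}\q_i$. Then $[\q_i,\q_i]\subset\p_{\{i\}}\subset\q_i$, so $\q_i$ is the normalizer of $\p_{\{i\}}$ in $\s_i$ and does not depend on $J$. Put $\bar\q:=\z\oplus\bigoplus_i\q_i$. Then $\p\subset\bar\q$, and the nilradical of each $\q_i$ lies in $\p^\perp\subset\p$.

Let $x\in\p$ and $y\in[\q_i,\q_i]$. Choose $J\ni i$ with $x\in\z\oplus\s_J$, and choose $y'\in\p$ with projection $y$ in $\s_J$. Then $[y,x]=[y',x]\in\p$. It follows that $\p$ contains the derived algebra of $[\q_i,\q_i]$. Together with the nilradical of $\q_i$, this spans $[\q_i,\q_i]$.
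\end{proof}

We call a discrete flag \emph{full} if all its steps have dimension one, with the following modification for $\so(V)$: no member may satisfy $X=X^\perp$, and the middle step $X^\perp/X$ may have dimension two. If $\l$ in (\ref{levi}) is abelian, then $\q$ is the stabilizer of a full flag. Indeed, in the orthogonal case a member with $X=X^\perp$ can then be deleted without changing $\q$.

Suppose finally that $V$ and $W$ have dual bases indexed by an interval of $\Z$. In the orthogonal and symplectic cases, suppose that the interval is $\Z$ and that the form pairs the basis vectors of $V$ according to a reflection of $\Z$. Strictly lower triangular, diagonal, and strictly upper triangular matrices then give a decomposition $\g=\n_-\oplus\h\oplus\n_+$, which we call a \emph{Dynkin decomposition}. Its simple roots form a Dynkin diagram $\Pi$ of type $A_\infty$ (one-sided) or $A_\infty^\infty$ (two-sided) for $\sl_\infty$, of type $B_\infty$ or $D_\infty$ for $\so_\infty$, and of type $C_\infty$ for $\sp_\infty$.

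We put $\b_\pm:=\h\oplus\n_\pm$. For $\alpha\in\Pi$ we choose root vectors $e_\alpha\in\n_+$ and $f_\alpha\in\n_-$ with $(e_\alpha|f_\alpha)=1$. The elements $h_\alpha:=[e_\alpha,f_\alpha]$ form a basis of $\h$, and $(h_\alpha|h)=\alpha(h)$.

\section{Cobrackets and factorizing operators}\label{cobrackets}

A \emph{Lie bialgebra structure} on $\g$ is a $1$-cocycle $\delta\colon\g\to\Lambda^2\g$ satisfying the co-Jacobi identity. The exterior square is not completed.

\begin{prop}\label{rmatrix}
The formula $\delta(x)=[\ad x,R]$ gives a bijection between the Lie bialgebra structures on $\g$ and the skew operators $R$ on $\g$ such that $[\ad x,R]$ has finite rank for all $x\in\g$ and, for some $c\in\C$,
\begin{equation}\label{mcybe}
[Rx,Ry]-R\big([Rx,y]+[x,Ry]\big)=-c^2[x,y]\qquad(x,y\in\g).
\end{equation}
\end{prop}

\begin{proof}
A skew operator on $\g$ which commutes with a standard subalgebra $\g'$ preserves the isotypic component $\g'$. It acts there by a scalar, and the scalar is $0$ by skewness. This proves that $\delta$ determines $R$.

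Let $\delta$ be a cocycle. By Whitehead's lemma, for each standard $\g'$ there is $r'\in\Lambda^2\g$ with $\delta(x)=[\ad x,r']$ for $x\in\g'$. By the preceding remark, $r'|_{\g'}$ does not depend on the choice of $r'$. Hence these restrictions glue to a skew operator $R$. For $x,y\in\g'$ we have $[\ad x,R]y=[\ad x,r']y=\delta(x)y$, so $\delta(x)=[\ad x,R]$. Conversely, if $R$ is skew and every $[\ad x,R]$ has finite rank, then this formula defines a cocycle with values in $\Lambda^2\g$.

The rest is as in \cite{S}. Put $[y,z]_R:=[Ry,z]+[y,Rz]$. Since $(\delta(x)y|z)=(x|[y,z]_R)$, the co-Jacobi identity is equivalent to the Jacobi identity for $[\cdot,\cdot]_R$. If $D(x,y)$ denotes the left side of (\ref{mcybe}), the latter identity says that the cyclic sum of $[D(x,y),z]$ vanishes. Equivalently, the alternating form $(D(x,y)|z)$ is invariant. On each standard subalgebra, and hence on $\g$, the invariant alternating $3$-forms are the multiples of $([x,y]|z)$.
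\end{proof}

We say that $\delta$ is \emph{non-triangular} if $c\neq0$. In this case we put $P:=(c+R)/2c$ and $Q:=1-P$. Then $\delta(x)=2c[\ad x,P]$ and $P^*=Q$, and (\ref{mcybe}) becomes
\begin{equation}\label{factorizing}
Q[Px,Py]+P[Qx,Qy]=0 .
\end{equation}
Replacing $c$ by $-c$ interchanges $P$ and $Q$.

\begin{defn}
Let $\m$ be a Lie algebra with a nondegenerate invariant symmetric form. An operator $P$ on $\m$ is \emph{factorizing} if $Q:=1-P$ is adjoint to $P$ and (\ref{factorizing}) holds. It is \emph{finitary} if $[\ad x,P]$ has finite rank for all $x\in\m$.
\end{defn}

We recall the standard constructions attached to a factorizing operator \cite{BD}, \cite{S}. Put
\[
L:=\{(Px,-Qx):x\in\m\}=\{(a,b)\in\m\oplus\m:Qa+Pb=0\}.
\]
Equation (\ref{factorizing}) says that $L$ is a subalgebra of $\m\oplus\m$. The map $(a,b)\mapsto a-b$ is a bijection $L\to\m$, and
\begin{equation}\label{isotropy}
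(a|a')=(b|b')\qquad\text{for }(a,b),\,(a',b')\in L .
\end{equation}
The projections $\p_+:=\im P$ and $\p_-:=\im Q$ of $L$ are subalgebras, with ideals
\[
\k_+:=\ker Q=\p_+^\perp\subset\p_+,\qquad \k_-:=\ker P=\p_-^\perp\subset\p_- .
\]
The intersections of $L$ with the two summands of $\m\oplus\m$ are $\k_+$ and $\k_-$. Thus $L$ induces an isomorphism $\p_+/\k_+\to\p_-/\k_-$. If $\q$ is a $P$-stable subalgebra with $\q^\perp\subset\q$, then $\q^\perp$ is $P$-stable and $P$ induces a factorizing operator on $\q/\q^\perp$.

\begin{lemma}\label{theta}
Suppose that $[\q_\pm,\q_\pm]\subset\p_\pm\subset\q_\pm$ for subalgebras $\q_\pm=\u_\pm\oplus\s_\pm\oplus\z_\pm$. Here $\u_\pm=\q_\pm^\perp$, the subalgebra $\s_\pm$ is a direct sum of finite-dimensional simple Lie algebras, and $\z_\pm$ is abelian and commutes with $\s_\pm$. Then $\u_+\oplus\u_-\subset L$ and $\k_\pm\cap\s_\pm=0$. Moreover, there is an isometric isomorphism $\theta\colon\s_+\to\s_-$ whose graph lies in $L$.
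\end{lemma}

\begin{proof}
We have $\u_\pm\subset\p_\pm^\perp=\k_\pm$ and $\s_\pm\subset\p_\pm$. The form on $\s_\pm$ is nondegenerate, and $\k_\pm$ is orthogonal to $\s_\pm$. Therefore $\k_\pm\subset\u_\pm\oplus\z_\pm$, and $\p_\pm/\k_\pm$ is the direct sum of $\s_\pm$ and an abelian ideal. Let $\theta$ be the restriction of $\p_+/\k_+\to\p_-/\k_-$ to derived algebras. Its graph lies in $L$ because $\k_+\oplus\k_-\subset L$, and it is isometric by (\ref{isotropy}).
\end{proof}

\begin{lemma}\label{finiterank}
If $P$ is factorizing and finitary, then $PQ\,\ad x$ has finite rank for every $x$.
\end{lemma}

\begin{proof}
Equation (\ref{factorizing}) reads $Q(\ad Px)P+P(\ad Qx)Q=0$. Substituting $\ad Qx=\ad x-\ad Px$ gives $P(\ad x)Q=[P,\ad Px]$, which has finite rank. So does $P(\ad x)Q-PQ\,\ad x=P[\ad x,Q]$.
\end{proof}

\section{Flags attached to a factorizing operator}\label{flags}

In this section and the next, $P$ is a finitary factorizing operator on $\g$. We begin by showing that $P$ splits $V$ and $W$ into two parts, up to finite dimension.

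\begin{prop}\label{polarization}
There are decompositions $V=V_+\oplus V_0\oplus V_-$ and $W=W_+\oplus W_0\oplus W_-$, which coincide in the orthogonal and symplectic cases, with the following properties.
\begin{enumerate}
\item The spaces $V_0$ and $W_0$ are finite dimensional. The only nonzero pairings are those of $V_\pm$ with $W_\mp$ and of $V_0$ with $W_0$.
\item For each $w\in W$, one has $v\wedge w\in\k_\pm$ for all $v$ in a large subspace of $V_\pm$.
\item For each $v\in V$, one has $v\wedge w\in\k_\pm$ for all $w$ in a large subspace of $W_\pm$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\g'$ be a standard subalgebra. By Whitehead's lemma there is $r'\in\Lambda^2\g$ such that $P':=P-r'$ commutes with $\g'$. By Schur's lemma there are operators $B'$ on $V''$ and $C'$ on $W''$ with
\[
P'(v\wedge w')=B'v\wedge w',\qquad P'(v'\wedge w)=v'\wedge C'w
\]
for $v\in V''$, $w\in W''$, $v'\in V'$, and $w'\in W'$. In the orthogonal and symplectic cases $B'=C'$. We have $(v\wedge w'\,|\,v'\wedge w)=\langle v,w\rangle\langle v',w'\rangle$ and $P'+P'^*=1$. Hence $1-C'$ is adjoint to $B'$.

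Fix one $\g'$, and extend $B'$ and $C'$ by the scalar $\frac12$ on $V'$ and $W'$. This gives operators $B$ on $V$ and $C=1-B^*$ on $W$. By (\ref{pairing}), $r'$ kills $v\wedge W'$ for all $v$ in a large subspace of $V''$. The same applies to any standard subalgebra containing $\g'$. Comparing on $v\wedge w'$ for some $0\neq w'\in W'$, we see that the operator attached to the bigger subalgebra agrees with $B$ on a large subspace. Consequently, for every $w\in W$,
\begin{equation}\label{symbol}
P(v\wedge w)=Bv\wedge w\quad\text{for all $v$ in a large subspace of $V$.}
\end{equation}
In the same way, for every $v\in V$ one has $P(v\wedge w)=v\wedge Cw$ for all $w$ in a large subspace of $W$.

Choose $x\in\g$ and $w_1\in W$ with $w:=xw_1\neq0$. For $v$ in the large subspace $\ker x\cap w_1^\perp$ we have $v\wedge w=[x,v\wedge w_1]$. Since $B$ has an adjoint, the preimage under $B$ of a large subspace is large. Applying (\ref{symbol}) twice, we find that
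\[
PQ\,[x,v\wedge w_1]=B(1-B)v\wedge w
\]
for all $v$ in a large subspace. By Lemma~\ref{finiterank}, $B(1-B)$ has finite rank. So does its adjoint $C(1-C)$.

In particular, $B$ and $C$ are algebraic. Let $V_+$ and $V_-$ be the generalized eigenspaces of $B$ for the eigenvalues $1$ and $0$, and let $V_0$ be the sum of the others. Define $W_+$, $W_-$, and $W_0$ from $C$ in the same way. Then (1) holds. The kernel of $B(1-B)$ is large, so $B=1$ on a large subspace of $V_+$ and $B=0$ on a large subspace of $V_-$. Now (2) follows from (\ref{symbol}), and (3) is symmetric.
\end{proof}

\begin{thm}\label{stableflag}
For each sign there is a discrete flag, with members commensurable with $V_\pm$, whose stabilizer $\q_\pm$ satisfies $[\q_\pm,\q_\pm]\subset\p_\pm\subset\q_\pm$.
\end{thm}

\begin{proof}
By symmetry it is enough to treat $\p:=\p_+$. Put $\k:=\k_+$, and let ``stable'' mean stable under $\p$. Each assertion about $V$ below has a counterpart for $W$, with the same proof.

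\emph{Step 1. If $0\neq u\in V$, then $\k u$ contains a large subspace of $V_+$.} Choose $w$ with $\langle u,w\rangle=1$. For $v$ in a large subspace of $V_+$ we have $v\wedge w\in\k$ and $(v\wedge w)u=v$.

\emph{Step 2. Every nonzero proper stable subspace $X\subset V$ is closed and commensurable with $V_+$.} By Step 1, $X$ contains a large subspace of $V_+$. Fix $v\notin X$. For $w$ in a large subspace of $W_+$ we have $v\wedge w\in\p$. In the orthogonal and symplectic cases we may also assume that $w\in X$, since $W_+=V_+$. For $u\in X$ we then get
\[
0\equiv(v\wedge w)u\equiv\langle u,w\rangle v\pmod X,
\]
so $\langle u,w\rangle=0$. Thus $X$ is orthogonal to a large subspace of $W_+$. Since $W_+=(V_+\oplus V_0)^\perp$, it follows that $X$ lies in a finite-dimensional extension of $V_+$. So $X$ is a finite-dimensional extension of a large subspace of $V_+$, and the claim follows.

\emph{Step 3. Every simple subquotient $M=X''/X'$ of the $\p$-module $V$ is finite dimensional.} Suppose that $\dim M=\infty$. We first show that $\k M=0$.

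If $\a\subset\p$ is a finite-dimensional subalgebra, then $\a\cap\k$ is an isotropic ideal of $\a$, and it is solvable by Cartan's criterion. Therefore $[\a,\a\cap\k]$ kills every simple finite-dimensional $\a$-module. Suppose that $ym\neq0$ for some $y\in[\p,\k]$ and $m\in M$. By simplicity, $tym=m$ for some $t\in U(\p)$. Choose $\a$ with $y\in[\a,\a\cap\k]$ and $t\in U(\a)$. Then $ty$ is nilpotent on the finite-dimensional module $U(\a)m$, which is absurd. Hence $[\p,\k]M=0$. The elements of $\k$ therefore act on $M$ by module endomorphisms of finite rank. These vanish, because $M$ is simple and infinite dimensional.

By Step 2, $X'=0$ or $X''=V$. More precisely, since $V_-$ is paired nondegenerately with $W_+$, at least one of the following holds: $X'=0$ and $\dim V_+=\infty$, or $X''=V$ and $\dim W_+=\infty$. In the first case $\k$ kills the nonzero space $X''$, contrary to Step 1. In the second case $\k$ kills the nonzero space $(X')^\perp$, contrary to Step 1 for $W$.

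\emph{Step 4. Construction of the flag.} By Step 3 there is a nonzero proper stable subspace $Y_0$. In the orthogonal and symplectic cases we replace it by the isotropic subspace $Y_0\cap Y_0^\perp$, which is nonzero by Step 2. Choose a chain of stable subspaces through $Y_0$ which is maximal; in the orthogonal and symplectic cases, choose it maximal among the chains closed under $\perp$. Let $\F$ consist of its members commensurable with $V_+$.

Suppose that the union $X$ of $\F$ is not $V$. By Step 2, $X$ is commensurable with $V_+$. On the other hand $V\notin\F$, so $V/X$ is infinite dimensional. By Step 3 there is a stable $Y$ with $X\subsetneq Y\subsetneq V$. It can be added to the chain, together with $Y^\perp$ where required, which contradicts maximality. So $X=V$. All stable subspaces of $V$ and $W$ are closed, so the perpendiculars of our chain form a chain in $W$ with the same maximality property. The same argument shows that $\bigcup_{X\in\F}X^\perp=W$.

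Thus $\p$ lies in the stabilizer $\q$ of the discrete flag $\F$, and $\q^\perp\subset\p^\perp\subset\p$. Apply Lemma~\ref{coisotropic} to $\p/\q^\perp$, and refine $\F$ accordingly by Lemma~\ref{stabilizer}.
\end{proof}

\section{Invariant Borel subalgebras}\label{borel}

The next proposition will force the refinement of our flags to end at a full flag.

\begin{prop}\label{nosemisimple}
Let $\l=\z\oplus\s$, with $\s=\bigoplus_i\s_i$, be as in (\ref{levi}). If $\l$ has a factorizing operator whose image contains $\s$, then $\s=0$.
\end{prop}

\begin{proof}
In this proof $L$ and $\p_\pm$ refer to the given operator on $\l$. By Lemma~\ref{coisotropic}, $[\q,\q]\subset\p_-\subset\q$ for a parabolic subalgebra $\q$ of $\l$. Write $\q=\u\oplus\s'\oplus\z'$ by choosing a Levi factor in each $\q_i$. Lemma~\ref{theta}, applied to $\l$ and $\q$, gives an isomorphism $\theta\colon\s\to\s'\subset\s$ whose graph lies in $L$. Each simple ideal of $\s'$ lies in a single $\s_j$. Hence $\theta(\s_i)\subset\s_{\sigma(i)}$ for a self-map $\sigma$ of the index set.

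Suppose that $\sigma$ has a cycle. Comparing dimensions, we see that $\theta$ restricts to an automorphism of the sum of the $\s_i$ along this cycle. An automorphism of a nonzero finite-dimensional semisimple Lie algebra has a fixed vector $a\neq0$ \cite{BM}. Then $(a,a)\in L$, which contradicts the injectivity of $(a,b)\mapsto a-b$. So $\sigma$ has no cycles.

Assume that $\s\neq0$. If $\u\neq0$, choose $0\neq y\in\u\cap\s_i$ for some $i$, and let $N:=\Z_{\geq0}$. If $\u=0$, then $\theta$ is an automorphism of $\s$; choose any $i$ and any $0\neq y\in\s_i$, and let $N:=\Z$. In both cases the elements $\theta^ny$, $n\in N$, lie in distinct simple ideals. Therefore
\[
\lambda(x):=\sum_{n\in N}(x|\theta^ny)
\]
is a well-defined nonzero functional on $\l$.

Let $(a,b)\in L$. By (\ref{isotropy}), $(a|\theta^ny)=(b|\theta^{n+1}y)$ for all $n\in N$. In the first case we also have $(b|y)=0$, because $b\in\q=\u^\perp$. Thus $\lambda(a-b)=0$ in both cases. This contradicts the surjectivity of $(a,b)\mapsto a-b$.
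\end{proof}

\begin{prop}\label{fullflags}
There are full flags $\F_\pm$, with members commensurable with $V_\pm$, whose stabilizers $\b_\pm$ are $P$-stable and lie in $\q_\pm$. They can be chosen so that $Q$ is locally nilpotent on $\n_+:=\b_+^\perp$ and $P$ is locally nilpotent on $\n_-:=\b_-^\perp$.
\end{prop}

\begin{proof}
Consider the preimages $\q\subset\q_+$ of parabolic subalgebras of $\q_+/\q_+^\perp$ such that $\q$ is $P$-stable and $Q$ is locally nilpotent on $\q^\perp$. The subalgebra $\q_+$ is one of them, since $\im P\subset\q_+$ and $\q_+^\perp\subset\ker Q$. A descending chain of such subalgebras stabilizes in each simple ideal of $\q_+/\q_+^\perp$. Its intersection is therefore again the preimage of a parabolic subalgebra, and its orthogonal complement is the union of the orthogonal complements. By Zorn's lemma there is a minimal such subalgebra $\b_+$.

Let $\bar P$ be the factorizing operator induced on $\l:=\b_+/\n_+$. By Lemma~\ref{coisotropic}, $[\bar\q,\bar\q]\subset\im\bar P\subset\bar\q$ for a parabolic subalgebra $\bar\q$ of $\l$. Let $\q\subset\b_+$ be its preimage. Then $P\b_+\subset\q$. Hence $\q$ is $P$-stable and, by taking adjoints, $Q\q^\perp\subset\n_+$. So $Q$ is locally nilpotent on $\q^\perp$, and minimality gives $\q=\b_+$.

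Thus $\im\bar P\supset[\l,\l]$, and $\l$ is abelian by Proposition~\ref{nosemisimple}. So $\b_+$ is the stabilizer of a full flag. To obtain $\b_-$, interchange $P$ and $Q$.
\end{proof}

\begin{thm}\label{dynkin}
The subalgebras $\n_\pm$ and $\h:=\b_+\cap\b_-$ are $P$-stable and form a Dynkin decomposition of $\g$. In particular, $V$ and $W$ have countable dimension.
\end{thm}

\begin{proof}
The stability is clear. Since $P+Q=1$, Proposition~\ref{fullflags} gives $\n_+\cap\n_-=0$.

Let $X\in\F_+$ and $Y\in\F_-$. The closed subspaces $X\cap V_+$ and $Y\cap V_-$ are large in $V_+$ and $V_-$. By Proposition~\ref{polarization}~(1), their sum is large in $V$. Hence $X+Y$ is closed and of finite codimension. The same holds for $X^\perp+Y^\perp$ in $W$, and $X\cap Y$ is finite dimensional. We claim that
\begin{equation}\label{dichotomy}
X\cap Y=0\qquad\text{or}\qquad X+Y=V .
\end{equation}

Indeed, $(X\cap Y)\wedge(X^\perp\cap Y^\perp)\subset\n_+\cap\n_-=0$. This proves (\ref{dichotomy}) unless $\g=\so(V)$ and $X\cap Y=X^\perp\cap Y^\perp$ is a line $\C v$. In that case $v$ lies in the isotropic members $X_0:=X\cap X^\perp$ and $Y_0:=Y\cap Y^\perp$ of the two flags. The same argument for this pair gives $X_0^\perp\cap Y_0^\perp=\C v$. Thus $X_0+Y_0=v^\perp\supset X_0^\perp$, and
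\[
X_0^\perp=X_0+(Y_0\cap X_0^\perp)\subset X_0+\C v=X_0 .
\]
This is excluded by the definition of a full flag, so (\ref{dichotomy}) holds.

Put $\ind(X,Y):=\dim(X\cap Y)-\dim V/(X+Y)$. Enlarging $X$ or $Y$ by $d$ dimensions raises the index by $d$. By (\ref{dichotomy}), the index is zero exactly when $V=X\oplus Y$. In the orthogonal and symplectic cases $\ind(X^\perp,Y^\perp)=-\ind(X,Y)$.

Fix $X$. The union of $\F_-$ is $V$ and its intersection is $0$. So $\ind(X,Y)\geq0$ for some $Y$, and $\ind(X,Y)\leq0$ for some $Y$. The value $0$ could only be skipped at a two-dimensional middle step $Y\subset Y^\perp$, with $\ind(X,Y)=-1$ and $\ind(X,Y^\perp)=1$. But then $\ind(X^\perp,Y)=\ind(X,Y)$, so $X=X^\perp$, which is excluded.

Hence each $X\in\F_+$ has a unique complement $X^\circ\in\F_-$. By symmetry, $X\mapsto X^\circ$ is an order-reversing bijection $\F_+\to\F_-$. We also have $W=X^\perp\oplus(X^\circ)^\perp$, because this sum is closed and its perpendicular is $X\cap X^\circ=0$.

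Number the members of $\F_+$ increasingly as $X_i$, and put
\[
V^i:=X_i\cap X_{i-1}^\circ,\qquad W^i:=X_{i-1}^\perp\cap(X_i^\circ)^\perp .
\]
Then $X_i=X_{i-1}\oplus V^i$. By counting dimensions, $X_j\cap X_i^\circ=V^{i+1}\oplus\dots\oplus V^j$ for $i<j$. Both flags exhaust $V$, so $V=\bigoplus_iV^i$. Similarly $W=\bigoplus_iW^i$, and $\langle V^i,W^j\rangle=0$ for $i\neq j$. In the orthogonal and symplectic cases $(X^\perp)^\circ=(X^\circ)^\perp$, so the $W^i$ are the $V^i$ in reverse order.

Choose a vector in each line $V^i$, and a hyperbolic pair in the two-dimensional $V^i$ if there is one. In the resulting basis, $\b_+$ and $\b_-$ consist of the upper and lower triangular matrices in $\g$.
\end{proof}

\section{Non-triangular structures on $\sl_\infty$, $\so_\infty$, and $\sp_\infty$}

Fix a Dynkin decomposition of $\g$, with diagram $\Pi$ and root vectors $e_\alpha$, $f_\alpha$.

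\begin{defn}
A \emph{triple of finite type} is a bijection $\tau\colon\Gamma_1\to\Gamma_2$ between subsets of $\Pi$ such that:
\begin{enumerate}
\item $\tau$ preserves scalar products;
\item every connected component of $\Gamma_1$, and hence of $\Gamma_2$, is finite;
\item $\Pi$ is a disjoint union of finite \emph{strings} $\{\alpha,\tau\alpha,\dots,\tau^n\alpha\}$, where $n\geq0$, $\alpha\notin\Gamma_2$, and $\tau^n\alpha\notin\Gamma_1$.
\end{enumerate}
A \emph{Cartan part} for $\tau$ is an operator $P_0\colon\h\to\h$ with adjoint $1-P_0$ such that
\begin{equation}\label{cartanpart}
P_0(h_\alpha-h_{\tau\alpha})=h_\alpha\qquad(\alpha\in\Gamma_1).
\end{equation}
\end{defn}

Given $\tau$, let $\s_+$ and $\s_-$ be generated by the $e_\alpha$, $f_\alpha$ with $\alpha\in\Gamma_1$ and $\alpha\in\Gamma_2$, respectively. Let $\theta\colon\s_+\to\s_-$ be the isometric isomorphism with $\theta e_\alpha=e_{\tau\alpha}$ and $\theta f_\alpha=f_{\tau\alpha}$. Define an operator $\theta_+$ on $\n_+$ to be $\theta$ on $\n_+\cap\s_+$ and zero on the other root spaces. Define $\theta_-$ on $\n_-$ to be $\theta^{-1}$ on $\n_-\cap\s_-$ and zero on the other root spaces. These two operators are mutually adjoint, and they are locally nilpotent by (3). For a Cartan part $P_0$ we put
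\begin{equation}\label{BDform}
P|_{\n_+}:=\sum_{n\geq0}\theta_+^n,\qquad P|_\h:=P_0,\qquad P|_{\n_-}:=-\sum_{n\geq1}\theta_-^n .
\end{equation}
In finite dimension this is the formula of \cite{BD}.

\begin{thm}\label{main}
Let $\g$ be an infinite-dimensional simple finitary Lie algebra.
\begin{enumerate}
\item Suppose that $\g$ has a Dynkin decomposition. Let $c\neq0$, let $\tau$ be a triple of finite type, let $P_0$ be a Cartan part for $\tau$, and define $P$ by (\ref{BDform}). Then $\delta(x)=2c[\ad x,P]$ is a non-triangular Lie bialgebra structure on $\g$.
\item Every non-triangular Lie bialgebra structure on $\g$ has this form, for a suitable Dynkin decomposition and suitable root vectors.
\item The Lie bialgebras defined by $(\Pi,c,\tau,P_0)$ and $(\tilde\Pi,\tilde c,\tilde\tau,\tilde P_0)$ are isomorphic if and only if some isomorphism of Dynkin diagrams $\Pi\to\tilde\Pi$ carries $(c,\tau,P_0)$ to $(\tilde c,\tilde\tau,\tilde P_0)$ or to $(-\tilde c,\tilde\tau^{-1},1-\tilde P_0)$.
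\end{enumerate}
\end{thm}

\begin{proof}
(1) Clearly $P^*=1-P$. Let $\q_\pm:=\b_\pm+\s_\pm$, and let $\u_\pm$ be the sum of the root spaces of $\n_\pm$ outside $\s_\pm$. By (\ref{BDform}),
\[
L=\{(a,\theta_+a):a\in\n_+\}\oplus\{(\theta_-b,b):b\in\n_-\}\oplus L_0,
\]
where $L_0:=L\cap(\h\oplus\h)$. Condition (\ref{cartanpart}) says that $(h_\alpha,h_{\tau\alpha})\in L_0$ for $\alpha\in\Gamma_1$. Hence $L$ is the sum of the ideal $\u_+\oplus\u_-$ of $\q_+\oplus\q_-$, the graph of $\theta$, and $L_0$.

For $(a,b)\in L_0$ and $\alpha\in\Gamma_1$, equation (\ref{isotropy}) gives $\alpha(a)=(\tau\alpha)(b)$; this uses only $P^*=1-P$. So $L_0$ normalizes the graph of $\theta$. Therefore $L$ is a subalgebra, and $P$ is factorizing.

To see that $P$ is finitary, it suffices to consider the generators $x=e_\alpha$ and $x=f_\alpha$. Let $\pi$ be the projection onto $\n_+$ along $\b_-$. The operator $[\ad x,\pi]$ kills all root spaces but one and maps $\h$ into $\C x$, so it has finite rank. Let $\rho$ be the orthogonal projection onto $\h+\s_++\s_-$. Then $P-\pi=\rho(P-\pi)\rho$. The element $x$ commutes with all but finitely many of the finite-dimensional simple ideals of $\s_\pm$. Hence $(\ad x)\rho$ has finite rank, and so does its adjoint $-\rho\,\ad x$. Thus $[\ad x,P]$ has finite rank, and Proposition~\ref{rmatrix} applies.

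(2) Let $P$ be the finitary factorizing operator attached to $\delta$ and a choice of $c$. Take the Dynkin decomposition of Theorem~\ref{dynkin}. The subalgebras $\q_\pm$ of Theorem~\ref{stableflag} contain $\b_\pm$. Thus $\q_\pm=\b_\pm+\s_\pm$ for some subsets $\Gamma_1,\Gamma_2\subset\Pi$, whose components are finite by Lemma~\ref{stabilizer}. Lemma~\ref{theta} shows that $L$ contains $\u_+\oplus\u_-$ and the graph of an isometric isomorphism $\theta\colon\s_+\to\s_-$.

Let $a\in\n_+\cap\s_+$. Since $Q$ is locally nilpotent on $\n_+$, the operator $P$ is bijective there. So $a=Px$ with $x\in\n_+$. The element $b:=-Qx$ lies in $\n_+\cap\q_-=\n_+\cap\s_-$, and $b-\theta a\in\k_-\cap\s_-=0$. Hence $\theta(\n_+\cap\s_+)\subset\n_+\cap\s_-$. Equality follows by comparing dimensions in each simple ideal. In the same way $\theta^{-1}(\n_-\cap\s_-)=\n_-\cap\s_+$.

Passing to the intersection of the normalizers, we get $\theta(\h\cap\s_+)=\h\cap\s_-$. So there is an isometry $\tau\colon\Gamma_1\to\Gamma_2$ with $\theta e_\alpha\in\C e_{\tau\alpha}$ and $\theta h_\alpha=h_{\tau\alpha}$.

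Define $\theta_\pm$ from this $\theta$ as before. Then $(a,\theta_+a)\in L$ for $a\in\n_+$, and $(\theta_-b,b)\in L$ for $b\in\n_-$. This means that
\[
P(1-\theta_+)=1\ \text{ on }\n_+,\qquad Q(1-\theta_-)=1\ \text{ on }\n_- .
\]
Therefore $\theta_+=-QP^{-1}$ and $\theta_-=-PQ^{-1}$ are locally nilpotent. It follows that the strings of $\tau$ are finite and that $P$ is given on $\n_\pm$ by (\ref{BDform}). Rescaling the root vectors along each string, we arrange that $\theta e_\alpha=e_{\tau\alpha}$. Then $\theta f_\alpha=f_{\tau\alpha}$, because $\theta$ is isometric. Finally, $P_0:=P|_\h$ satisfies (\ref{cartanpart}), since $(h_\alpha,h_{\tau\alpha})\in L$.

(3) By (\ref{BDform}), the space $\bigcup_n\ker Q^n$ lies between $\n_+$ and $\b_+$. So its $\ad$-nilpotent elements form $\n_+$. Similarly, $\n_-$ is recovered from $\bigcup_n\ker P^n$. Thus $P$ determines the Dynkin decomposition, and then $\theta_+$, $\tau$, and $P_0$. Replacing $(c,P)$ by $(-c,Q)$ leaves $\delta$ unchanged. After applying the Chevalley involution, it changes $(c,\tau,P_0)$ into $(-c,\tau^{-1},1-P_0)$.

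Let $\varphi$ be an isomorphism of the two Lie bialgebras. Invariant forms on $\g$ are proportional, so $\varphi$ multiplies the form by a scalar $\kappa$. By the uniqueness in Proposition~\ref{rmatrix}, $\tilde R=\kappa\,\varphi R\varphi^{-1}$ and $\tilde c=\pm\kappa c$. After the replacement just described, we may assume that the sign is $+$. Then $\tilde P=\varphi P\varphi^{-1}$. So $\varphi$ induces an isomorphism of Dynkin diagrams carrying $(\tau,P_0)$ to $(\tilde\tau,\tilde P_0)$. With our normalization of the form, the diagram determines the lengths of the simple roots. Hence $\kappa=1$.

Conversely, an isomorphism of diagrams extends to an isometric isomorphism of Lie algebras which matches the root vectors. Formula (\ref{BDform}) is compatible with this isomorphism.
\end{proof}

\begin{cor}
A simple finitary Lie algebra of uncountable dimension has no non-triangular Lie bialgebra structure. No non-triangular structure on $\sl_\infty$, $\so_\infty$, or $\sp_\infty$ is a coboundary.
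\end{cor}

\begin{proof}
The first statement is contained in Theorem~\ref{main}~(2). For the second, $R=c(2P-1)$ is invertible on $\n_+$, so it does not have finite rank.
\end{proof}

For example, the empty triple with $P_0=\frac12$ gives the standard structure. Up to scaling, there are two non-isomorphic standard structures on $\sl_\infty$, two on $\so_\infty$, and one on $\sp_\infty$. On the other hand, the shift $\alpha_i\mapsto\alpha_{i+1}$ on an infinite interval of simple roots is not of finite type. So the Cremmer--Gervais triple has no counterpart on $\sl_\infty$.

\section{Existence of Cartan parts}\label{cartan}

To complete the classification we must decide which triples occur in Theorem~\ref{main}. In finite dimension every Belavin--Drinfeld triple has a Cartan part \cite{BD}.

Number the vertices of $A_\infty^\infty$ consecutively as $\alpha_i$, $i\in\Z$. The \emph{barycenter} of a string is the arithmetic mean of the indices of its elements. We call a triple of finite type \emph{balanced} if $\Pi=A_\infty^\infty$ and all but finitely many of its strings have the same barycenter.

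\begin{thm}\label{existence}
A triple of finite type has a Cartan part if and only if it is not balanced. In that case the Cartan parts form an affine space over the space of skew operators on $\h$ which vanish on
\[
\a:=\mathrm{Span}\{h_\alpha-h_{\tau\alpha}:\alpha\in\Gamma_1\}.
\]
\end{thm}

\begin{proof}
The second statement is immediate from the definition, so we prove the first.

For each $h\in\h$, only finitely many simple roots are nonzero on $h$. Hence every formal sum $d=\sum_{\alpha\in\Pi}d_\alpha\alpha$ defines a functional on $\h$. We identify $\h$ with the finite sums via $h_\alpha\mapsto\alpha$.

Let $K$ be the space of formal sums defining the zero functional, that is, the kernel of the symmetrized Cartan matrix. For $A_\infty^\infty$, it consists of the sums whose coefficients are an affine function of $i$. For the other four diagrams it is spanned by a single sum with positive coefficients. Read from the end of the diagram, these coefficients are
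\[
A_\infty\colon 1,2,3,\dots;\quad B_\infty\colon 1,1,1,\dots;\quad C_\infty\colon \tfrac12,1,1,\dots;\quad D_\infty\colon \tfrac12,\tfrac12,1,1,\dots .
\]
It follows that $\tau$ is balanced if and only if there is $0\neq d\in K$ whose coefficients add up to zero along all but finitely many strings.

Suppose that such a $d$ exists. Taking partial sums along strings, we can write
\[
d=x+\sum_{\alpha\in\Gamma_1}t_\alpha(\alpha-\tau\alpha),\qquad x\in\h .
\]
Infinitely many $t_\alpha$ are nonzero, because $d$ has infinite support. Assume that $P_0$ is a Cartan part. By (\ref{cartanpart}) and $P_0^*=1-P_0$, we have $(\alpha-\tau\alpha)(P_0h)=-(\tau\alpha)(h)$ for $h\in\h$. Evaluating $d$ at $P_0h$ gives
\[
\sum_{\alpha\in\Gamma_1}t_\alpha(\tau\alpha)(h)=\big((1-P_0)x\,\big|\,h\big).
\]
So $\sum t_\alpha\,\tau\alpha$ differs from an element of $K$ by a finite sum. The set $\Pi\setminus\Gamma_2$ is infinite, since the components of $\Gamma_2$ are finite. The element of $K$ is therefore an affine function with infinitely many zeros, and so it vanishes. Then almost all $t_\alpha$ are zero, a contradiction.

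Now suppose that $\tau$ is not balanced. The elements $a_\alpha:=h_\alpha-h_{\tau\alpha}$ form a basis of $\a$. We need two facts.

(i) \emph{The map $h\mapsto\big((h|a_\alpha)\big)_{\alpha\in\Gamma_1}$ sends $\h$ onto the space of finitely supported functions on $\Gamma_1$.} Otherwise $\sum t_\alpha(\alpha-\tau\alpha)\in K$ for some nonzero family $(t_\alpha)$. This formal sum is nonzero, and its coefficients add up to zero along every string. Then $\tau$ would be balanced.

(ii) \emph{The subspace $\a$ is closed in $\h$.} Let $x\in\a^{\perp\perp}$. The functional $(x|\cdot)$ factors through the map in (i). Hence $d:=x-\sum t_\alpha(\alpha-\tau\alpha)\in K$ for some family $(t_\alpha)$. The sums of $d$ along strings equal those of $x$, so almost all of them vanish. Thus $d=0$. Then all string sums of $x$ vanish, which means that $x\in\a$.

We must construct a skew operator $S$ on $\h$ with $Sa_\alpha=\frac12(h_\alpha+h_{\tau\alpha})$; then $P_0=\frac12+S$ is a Cartan part. Consider maps $S\colon\a'\to\h$, defined on finite-dimensional extensions $\a'$ of $\a$, with two properties. First, $(Sa|a')=-(a|Sa')$ for $a,a'\in\a'$. Second, for every $h\in\h$ the functional $a\mapsto(h|Sa)$ on $\a'$ is represented by an element of $\h$. The prescribed map on $\a$ has the first property because $\tau$ is an isometry, and it has the second by (i).

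Given such a map and $x\notin\a'$, use (ii) to find $z\in(\a')^\perp$ with $(z|x)=1$. By adding multiples of $z$, we see that a functional on $\a'+\C x$ is represented by an element of $\h$ whenever its restriction to $\a'$ is. We can therefore choose $Sx\in\h$ with $(Sx|x)=0$ and $(Sx|a)=-(x|Sa)$ for $a\in\a'$. The extended map again has both properties. Since $\h$ has countable dimension, induction completes the construction.
\end{proof}

Balanced triples do exist. On $A_\infty^\infty$, take
\[
\Gamma_1=\{\alpha_i: i>0\text{ even}\}\cup\{\alpha_i:i<0\text{ odd}\},\qquad\tau\alpha_i=\alpha_{-i}.
\]
The roots in $\Gamma_1$ are pairwise orthogonal, as are those in $\Gamma_2$. The strings are $\{\alpha_0\}$ and the pairs $\{\alpha_i,\alpha_{-i}\}$, all with barycenter $0$. The restriction of $\tau$ to $\{\alpha_{-n},\dots,\alpha_n\}$ is a Belavin--Drinfeld triple for every $n$, and it gives Lie bialgebra structures on $\sl_{2n+2}$. Nevertheless, by Theorem~\ref{existence}, no Lie bialgebra structure on $\sl_\infty$ has $\tau$ as its triple.

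\begin{thebibliography}{AMSZ}
\bibitem[\textbf{AM}]{AM} R.\ Abedin, S.\ Maximov, Classification of classical twists of the standard Lie bialgebra structure on a loop algebra, J.\ Geom.\ Phys.\ \textbf{164} (2021), 104149.
\bibitem[\textbf{AMSZ}]{AMSZ} R.\ Abedin, S.\ Maximov, A.\ Stolin, E.\ Zelmanov, Topological Lie bialgebra structures and their classification over $\g[\![x]\!]$, arXiv:2203.01105.
\bibitem[\textbf{Ba}]{Ba} A.\ Baranov, Finitary simple Lie algebras, J.\ Algebra \textbf{219} (1999), 299--329.
\bibitem[\textbf{BD}]{BD} A.\ Belavin, V.\ Drinfeld, Triangle equations and simple Lie algebras, Soviet Sci.\ Rev.\ Sect.\ C \textbf{4} (1984), 93--165.
\bibitem[\textbf{BM}]{BM} A.\ Borel, G.\ D.\ Mostow, On semi-simple automorphisms of Lie algebras, Ann.\ of Math.\ \textbf{61} (1955), 389--405.
\bibitem[\textbf{DaP}]{DaP} E.\ Dan-Cohen, I.\ Penkov, Parabolic and Levi subalgebras of finitary Lie algebras, arXiv:0904.0398.
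\bibitem[\textbf{De}]{De} P.\ Delorme, Classification des triples de Manin pour les alg\`ebres de Lie r\'eductives complexes, J.\ Algebra \textbf{246} (2001), 97--174.
\bibitem[\textbf{DiP}]{DiP} I.\ Dimitrov, I.\ Penkov, Borel subalgebras of $\mathfrak{gl}(\infty)$, Resenhas IME-USP \textbf{6} (2004), 153--163.
\bibitem[\textbf{Dr}]{Dr} V.\ Drinfeld, Quantum groups, Proc.\ Int.\ Congress Math.\ (Berkeley, 1986), 798--820.
\bibitem[\textbf{EL}]{EL} S.\ Evens, J.-H.\ Lu, On the variety of Lagrangian subalgebras, II, arXiv:math/0409236.
\bibitem[\textbf{K}]{K} E.\ Karolinsky, A classification of Poisson homogeneous spaces of complex reductive Poisson--Lie groups, Banach Center Publ.\ \textbf{51} (2000), 103--108.
\bibitem[\textbf{Le}]{Le} C.\ Lecouvey, Crystal bases and combinatorics of infinite rank quantum groups, arXiv:math/0604636.
\bibitem[\textbf{LS}]{LS} S.\ Levendorskii, Y.\ Soibelman, Quantum group $A_\infty$, Comm.\ Math.\ Phys.\ \textbf{140} (1991), 399--414.
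\bibitem[\textbf{MSZ}]{MSZ} F.\ Montaner, A.\ Stolin, E.\ Zelmanov, Classification of Lie bialgebras over current algebras, arXiv:1001.4824.
\bibitem[\textbf{NT}]{NT} S.-H.\ Ng, E.\ Taft, Classification of the Lie bialgebra structures on the Witt and Virasoro algebras, J.\ Pure Appl.\ Algebra \textbf{151} (2000), 67--88.
\bibitem[\textbf{S}]{S} M.\ Semenov-Tian-Shansky, What is a classical $r$-matrix?, Funct.\ Anal.\ Appl.\ \textbf{17} (1983), 259--272.
\end{thebibliography}

\end{document}
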